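# Quantum state engineering with time-separated heraldings beyond the fourth-order delay law

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a photon-number state is heralded from a continuous-wave source, the delays between the detections spread it over several temporal modes. For two photons, the best choice of mode leaves an infidelity of fourth order in the delay. We show that this penalty persists for every photon number $n$ and has a cost in heralding rate that is exponential in $n$. We then remove it. If the beam-splitter in front of the two detectors is replaced by a passive spectral edge filter, the detection times become complex and their errors cancel. The infidelity then vanishes as $n$ grows, while the rate exponent can be brought arbitrarily close to that of a single-mode source, which is optimal. With ideal detectors, this holds at any pump power below threshold.

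## I. Introduction

Photon counting on one half of a two-mode squeezed vacuum is the standard way to prepare traveling Fock states [1,2]. With a continuous-wave optical parametric oscillator (OPO), the heralding clicks are not simultaneous, and each one defines its own temporal mode.

Nielsen and Mølmer [3] showed that two clicks separated by $\Delta t$ give, in the best mode, the fidelity $F\simeq1-(\pi\gamma\Delta t/2)^4$, where $\gamma$ is the OPO bandwidth. They also obtained equations for the best mode with $n$ clicks, and solved them for special three-click records. Huang *et al.* [4] measured the two-photon law and compared it with the second-order law of a fixed mode. Later studies addressed timing jitter [5], the trade-off between rate and coincidence window [6], multimode pulsed sources [7], and mode selection by a pulsed nonlinear gate [8]. To our knowledge, the fourth-order law has remained the best result for a time-independent setup.

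Here we go beyond this law with a constant pump, a passive filter and two heralding detectors. Let $s_0=\tanh r_{\rm sq}$ describe the squeezing at line center, so that a single-mode source would yield $n$ pairs with probability proportional to $s_0^{2n}$. We prove three results.

1. Without the filter, the infidelity is of fourth order in the spread of the clicks, uniformly in $n$. At infidelity $\delta$, no acceptance rule gives a probability above $(50\,\delta^{1/4}s_0^2)^n$, up to subexponential factors.
2. With the filter, suitable records have a sixth-order infidelity for every $n\ge3$. The scaling of the rate with $\delta$ improves for every $n\ge6$.
3. With the filter, the infidelity tends to zero at large $n$ with a probability at least $\frac23\lambda^n$, where $\lambda$ is arbitrarily close to the upper limit $s_0^2$.

The cancellation condition we use is known in quantum estimation, where it characterizes Fisher-symmetric measurements [9]. We show that a stationary two-output filter satisfies it on infinitely many temporal modes at once, and that it then leads to a single-mode Fock state.

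Section II sets up the model. Sections III and IV treat the heralding path without and with the filter. Section V includes finite pump power and detection efficiency, and Sec. VI concludes.

## II. Model of conditional state preparation with $n$ heraldings

### A. General scheme

Consider a nondegenerate OPO with amplitude decay rate $\kappa=\pi\gamma$ and gain $\epsilon<\kappa$. Each pair of signal and idler sidebands is in a two-mode squeezed vacuum. Its Schmidt ratio is the ratio of the two input–output coefficients of the cavity,

$$
s(\omega)=\frac{2\kappa\epsilon}{\kappa^2+\epsilon^2+\omega^2}=\frac{s_0}{1+\omega^2/\Gamma^2},\qquad \Gamma^2=\kappa^2+\epsilon^2 . \tag{1}
$$

The idler crosses a filter with output amplitudes $H_k(\omega)$, where $\sum_k|H_k|^2\le1$. A click in output $k$ at time $\tau$ adds a signal photon in the unnormalized mode

$$
\varphi_{k,\tau}(\omega)=s(\omega)H_k(\omega)e^{i\omega\tau}.
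$$

Scalar products use the measure $d\omega/2\pi$. To leading order in the pump, $n$ clicks herald the state $\prod_i\hat a^\dagger(\varphi_i)|0\rangle$ [3]. Their probability density is its squared norm over $n!$, that is, $\mathrm{per}\langle\varphi_i|\varphi_j\rangle/n!$. We use this model until Sec. V.

A protocol cuts the time tags into slots $D$ of duration $O(\sqrt n)$, accepts some $n$-click records, and assigns a signal mode to each. We denote by $P_n$ the accepted probability per slot and by $\delta_n$ the mean infidelity with the $n$-photon state of the assigned mode. We call $\Lambda=\limsup P_n^{1/n}$ the yield per photon.

For a positive trace-class operator $A$, define $h_k(A)$ by $\sum_kh_kx^k=1/\det(1-xA)$. If $A$ is an integral kernel with $\|A\|\le a$, taking $x=(1-1/n)/a$ gives

$$
\frac1{n!}\int\mathrm{per}\,A(\tau_i,\tau_j)\,d^n\tau=h_n(A)\le4\,a^n\,n^{\mathrm{tr}A/a},\qquad n\ge2. \tag{2}
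$$

For any filter, the kernel $\langle\varphi|\varphi'\rangle$ has norm at most $s_0^2$ and trace $O(|D|)$. Every protocol therefore obeys

$$
\Lambda\le s_0^2 . \tag{3}
$$

### B. Temporal mode description

Choose a unit reference mode $e_0$ and write $v_i=\varphi_i/\langle e_0|\varphi_i\rangle=e_0+\xi_i$, with $\xi_i\perp e_0$. Define

$$
|\Psi\rangle=\frac1{\sqrt{n!}}\prod_i\hat a^\dagger(v_i)|0\rangle,\qquad \Xi_S=\prod_{i\in S}\hat a^\dagger(\xi_i)|0\rangle .
$$

The density of the record is $\|\Psi\|^2\prod_i|\langle e_0|\varphi_i\rangle|^2$. The fidelity $F$ in the mode $e_0$ satisfies

$$
\frac1F=\|\Psi\|^2=\sum_{k=0}^nW_k,\qquad W_k=\frac{(n-k)!}{n!}\Big\|\sum_{|S|=k}\Xi_S\Big\|^2 . \tag{4}
$$

In particular $W_0=1$ and $\|\Psi\|\ge1$.

Now let $e_0$ be the optimal mode. Stationarity of $\prod_i|\langle e_0|\varphi_i\rangle|$ gives $\sum_i\xi_i=0$, so $W_1=0$. Introduce

$$
B=\frac1n\sum_i|\xi_i\rangle\langle\xi_i|,\qquad \beta=\mathrm{tr}B,\qquad C=\frac1n\sum_i\xi_i\otimes\xi_i .
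$$

The two-photon term is $\sum_{|S|=2}\Xi_S=-\frac12\sum_i\hat a^\dagger(\xi_i)^2|0\rangle$, and we obtain

$$
0\le\frac1F-1-\frac{n}{2(n-1)}\|C\|^2\le\frac{27}4\beta^3, \tag{5}
$$

where the upper bound requires $\beta\le2/3$.

That upper bound follows from a permanent inequality of Han and Niles-Weed [10], which we rederive. Let $(\alpha_0,\alpha)$ be standard complex Gaussian variables. Wick's theorem and the arithmetic–geometric mean inequality give, for $0\le x<1/\beta$,

$$
\sum_kW_kx^k=\frac{\mathbb E\prod_i|\alpha_0+\sqrt x\langle\alpha|\xi_i\rangle|^2}{n!}\le\frac{\mathbb E\,(|\alpha_0|^2+x\langle\alpha|B|\alpha\rangle)^n}{n!}=\sum_{k\le n}h_k(B)x^k\le\frac1{1-x\beta}.
$$

At $x=2/(3\beta)\ge1$, this yields $\sum_{k\ge3}W_k\le2/x^3$, as claimed.

The tensor $C$ involves no complex conjugation. For real modes $\|C\|^2=\mathrm{tr}B^2$, so the errors add up. For complex modes they can cancel. Two photons are an exception, since $\xi_2=-\xi_1$ forces $\|C\|=\beta$.

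## III. Heralding without spectral information

Without a filter, the click modes are proportional to $g_\tau(t)=\sqrt\Gamma e^{-\Gamma|t-\tau|}$. Their kernel is

$$
K(\Delta)=\frac{s_0^2\Gamma}4I(\Delta),\qquad I(\Delta)=(1+\Gamma|\Delta|)e^{-\Gamma|\Delta|}.
$$

Replacing a mode $f(t)$ by $|f(t)|$ decreases none of the overlaps $|\langle f|g_\tau\rangle|$, so the optimal mode $e_0$ is nonnegative. By stationarity, $e_0=\sum_jc_jg_{\tau_j}$ with $c_j>0$. Normalization then implies $\sum_jc_j\ge1$.

We will use the following bound, which holds because the Gram matrix of the $\xi_i$ has norm $n\|B\|$:

$$
\Big\|\sum_ix_iv_i\Big\|^2\le n\|B\|\sum_ix_i^2\qquad\text{if }\sum_ix_i=0 . \tag{6}
$$

### A. Fourth-order law for any photon number

**Proposition 1.** If the click times have variance $\sigma^2$ and lie in a window $w\ll1/\Gamma$, the optimal fidelity satisfies, uniformly in $n$,

$$
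1-F=\frac n{2(n-1)}(\Gamma\sigma)^4\,[1+O(\Gamma w)] . \tag{7}
$$

*Proof.* Put $\psi(\tau)=\langle e_0|g_\tau\rangle$ and $v(\tau)=g_\tau/\psi(\tau)$. Inside the window, $I(w)\le\psi\le1$ and $|\psi'/\psi|\le\Gamma^2w$. Also $\langle\partial_\tau g_\tau|\partial_{\tau'}g_{\tau'}\rangle=-I''(\tau-\tau')$. Hence $\langle v'(\tau)|v'(\tau')\rangle=\Gamma^2[1+O(\Gamma w)]$ throughout the window, and

$$
\beta=\frac1{2n^2}\sum_{i,j}\|v_i-v_j\|^2=\Gamma^2\sigma^2[1+O(\Gamma w)] .
$$

Apply Eq. (6) to $\sum_i(\tau_i-\bar\tau)v_i=\frac1{2n}\sum_{i,j}(\tau_i-\tau_j)(v_i-v_j)$. This gives $\|B\|\ge\Gamma^2\sigma^2[1-O(\Gamma w)]$. Since $\|B\|\le\|C\|\le\beta$, Eq. (5) proves the claim. ∎

For $n=2$, we have $\sigma=\Delta t/2$ and recover the law of Refs. [3,4].

### B. Cost in heralding rate

**Proposition 2.** Consider any protocol without a filter that has $\delta_n\le\delta$.

- (a) At fixed $n$ and for $\delta\to0$, its rate is $O(\delta^{(n-1)/4})$.
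- (b) If $\delta\le1/8$, then $\Lambda\le50\,\delta^{1/4}s_0^2$.
- (c) If $\delta<1/33$, then $\Lambda<s_0^2$.

*Proof.* For any $\delta'>\delta$, a fixed fraction of the accepted records has optimal infidelity at most $\delta'$. It suffices to count these. By Eq. (5), they satisfy $\|B\|^2\le2\delta'/(1-\delta')$.

We first show that their clicks are concentrated. Order the times and take $i\le n/2$. Let $v_L$ and $v_R$ be the means of $v_j$ over the first $i$ and the last $i$ clicks, and let $\ell_i=\tau_{n+1-i}-\tau_i$. For $t_1,t_2$ in the first group and $t_3,t_4$ in the last,

$$
\ln\frac{I(t_2-t_1)I(t_4-t_3)}{I(t_4-t_1)I(t_3-t_2)}=\int_{t_1}^{t_3}\!\!\int_{t_2}^{t_4}\frac{\Gamma^2\,dt\,dt'}{(1+\Gamma|t-t'|)^2}\ge-2\ln I(\ell_i).
$$

The inequality comes from restricting both integrals to the gap between the groups. Exponentiating and summing with positive weights gives $\langle v_L|v_R\rangle\le I(\ell_i)\|v_L\|\|v_R\|$. Since $\|v_L\|\ge1$, Eq. (6) yields

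$$
1-I(\ell_i)^2\le\|v_L-v_R\|^2\le2n\|B\|/i . \tag{8}
$$

With $i=1$ and $\delta'=2\delta$, all delays are $O(\delta^{1/4})$. The density is at most $K(0)^n$, which proves (a).

For large $n$, suppose that a bounded positive function $\chi$ satisfies $\prod_j\chi(\tau_j-\tau_m)\ge c^n$ on these records, where $m$ is a median click. Insert this product in the probability and sum over the choice of $m$. Removing click $m$ divides the permanent by at most $nK(0)$. Equation (2), applied to the other clicks, then gives

$$
\Lambda\le\|K^{1/2}\chi K^{1/2}\|/c . \tag{9}
$$

For (b), take $\delta'=2\delta$, so that $\|B\|\le b=\sqrt{8\delta}\le1$. Choose $\chi=b/(b+1-I^2)$. By Eq. (8),

$$
\prod_j\chi(\tau_j-\tau_m)^{-1}\le\prod_{i\le n/2}(1+2n/i)^2\le e^{n\int_0^1\ln(1+4/p)\,dp}=(5^5/4^4)^n .
$$

The inequality $I^{-2}\ge1+\Gamma^2t^2/3$ implies $\chi\le b+b/(b+\Gamma^2t^2/3)$. Bounding the contribution of the second term by its trace gives

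$$
\|K^{1/2}\chi K^{1/2}\|\le s_0^2\left(b+\tfrac\pi4\sqrt{3b}\right)\le2.37\,s_0^2\sqrt b .
$$

Equation (9) now proves (b).

For (c), take $\delta<\delta'<1/33$, so that $\|B\|\le b$ for some $b<1/4$. Choose $p\in(2b,1/2)$. By Eq. (8), at least $(1-2p)n$ clicks lie within a fixed distance $\ell$ of the median. Set $\chi=e^y$ on $[-\ell,\ell]$ and $\chi=1$ elsewhere, so that $c=e^{(1-2p)y}$.

Then $K^{1/2}\chi K^{1/2}$ is $K$ plus $(e^y-1)$ times a compact operator. Unit vectors with $\langle K\rangle\to s_0^2$ concentrate at $\omega=0$ and tend weakly to zero. The norm is therefore $s_0^2+o(y)$, and a small $y>0$ proves (c). ∎

## IV. Heralding with a spectral edge filter

### A. Complex detection times

Choose two times $0<u<T$ with $\Gamma(T-u)\ge5/4$, and set $r=u/T$ and $\theta=\pi r/2$. The two detectors are placed behind the filter

$$
H_\pm(\omega)=\Big(1+\frac{\omega^2}{\Gamma^2}\Big)\frac{e^{\mp u\omega}}{\sqrt{2\cosh2T\omega}} . \tag{10}
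$$

One output favors the red side of the line and the other the blue side. The filter is passive because

$$
\frac{\cosh2T\omega}{\cosh2u\omega}\ge\cosh[2(T-u)\omega]\ge(1+\omega^2/\Gamma^2)^2 .
$$

The last step follows from the first three Taylor terms of the hyperbolic cosine. The click modes become

$$
\varphi_{\pm,\tau}=\frac{s_0}{\sqrt{8T}}\,G_z,\qquad G_z(\omega)=\sqrt{\frac{4T}{\cosh2T\omega}}\;e^{i\omega z},\qquad z=\tau\pm iu .
$$

The identity of the detector thus acts as an imaginary part of the detection time.

A Fourier transform gives $\langle G_z|G_{z'}\rangle=\mathrm{sech}[\pi(z'-z^*)/4T]$. From now on the reference mode is $e_0=G_0$, so that $v(z)=\cosh(\pi z/4T)\,G_z$. With $\zeta=\tanh(\pi z/4T)$, one finds $\langle v(z)|v(z')\rangle=1/(1-\zeta^*\zeta')$. In a suitable orthonormal basis, therefore,

$$
v(z)=\sum_{k\ge0}\zeta^ke_k,\qquad \|\xi(\tau\pm iu)\|^2=\frac{\cosh(\pi\tau/2T)-\cos\theta}{2\cos\theta}. \tag{11}
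$$

The density of a record is

$$
\|\Psi\|^2\prod_i\frac{s_0^2}{4T[\cosh(\pi\tau_i/2T)+\cos\theta]} . \tag{12}
$$

We always assign to the record the mode

$$
f=\bar v/\|\bar v\|,\qquad \bar v=\frac1n\sum_i\cosh(\pi z_i/4T)\,G_{z_i}. \tag{13}
$$

### B. Limiting case $r\to0$: sixth-order law

**Proposition 3.** For fixed $n\ge3$, the filter (10) achieves an infidelity $O(r^6)$ with delays of order $rT$, at a rate of order $r^{n+1}$. The rate at infidelity $\delta$ is thus at least of order $\delta^{(n+1)/6}$.

*Proof.* Fix $T=2/\Gamma$ and measure times from the mean click time. Accept the records with $\tau_i=O(u)$ and $|\sum_i(z_i-\bar z)^2|\le ru^2$. By Eq. (11),

$$
d_i=v_i-\bar v=\frac{\pi}{4T}(z_i-\bar z)\,e_1+O(r^2).
$$

Expand $\prod_i\hat a^\dagger(\bar v+d_i)$ in the $d_i$. The linear term vanishes. The quadratic term is proportional to $\sum_id_i\otimes d_i=O(r^3)$, and all higher terms are $O(r^3)$. Hence $1-F=O(r^6)$.

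Write $z_i-\bar z=x_i+iy_i$, so that $\sum_i(z_i-\bar z)^2=|x|^2-|y|^2+2i\,x\cdot y$. If both detectors fire, then $y\ne0$. For $n\ge3$ there is a vector $x$ of zero mean with $x\perp y$ and $|x|=|y|$. At this point, the real and imaginary parts vanish and have independent gradients. The accepted delays therefore fill a volume of order $r^2u^{n-1}$, on which the density (12) is of order $(s_0^2/T)^n$. ∎

For example, two clicks at $\pm2u/\sqrt3$ on one detector and one click at time zero on the other form an equilateral triangle in the complex plane. This record has no fourth-order error. Since $(n+1)/6<(n-1)/4$ for $n\ge6$, the rate beats the bound of Proposition 2(a) from six photons onward, once $\delta$ is small enough.

### C. General case: vanishing delay penalty

For large $n$, the cancellation occurs statistically and to all orders, so $r$ need not be small. We accept $n$ clicks if they all lie within $\tau_*=(2u/\pi)\ln4n$ of the slot center. We then keep the record with probability $\prod_ip(\tau_i)$, where

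$$
p(\tau)=\frac{\cosh(\pi\tau/2T)+\cos\theta}{(1+\cos\theta)\cosh(\pi\tau/2u)}\le1 .
$$

Neither this rule nor the mode (13) requires evaluating a permanent.

**Theorem.** For every $0<r<1$ and $n\ge2$, this protocol has

$$
P_n\ge\tfrac23\lambda^n,\qquad \lambda=\frac{r\,s_0^2}{1+\cos(\pi r/2)} . \tag{14}
$$

Its mean infidelity is $O(1/n)$ for $r<1/2$, $O(\ln n/n)$ for $r=1/2$, and $O(n^{-2(1-r)})$ for $r>1/2$. For $r<1/2$, with $\beta=\frac12\tan^2\theta$,

$$
\delta_n\le\frac{n+1}{n^2}\;\frac{3\beta^2(1+\beta)}{(1-2\beta)(1-\beta)^3}. \tag{15}
$$

As $r\to1$, $\lambda$ tends to the upper limit (3). By Proposition 2(c), the gain over every unfiltered protocol with mean infidelity at most 3% is then exponential in $n$.

*Proof.* **Step 1: distribution of the records.** Let $\mu$ be the probability measure with density $1/[4u\cosh(\pi\tau/2u)]$ on each of the lines $z=\tau\pm iu$. Let $\mathbb E$ denote the average over independent $z_i$ drawn from $\mu$.

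By Eq. (12), the accepted records have density $\lambda^n\mathbf 1_w\|\Psi\|^2$ with respect to $\mu^{\otimes n}$, where $\mathbf 1_w$ is the indicator of the window. Each click falls outside the window with probability at most $(4/\pi)e^{-\pi\tau_*/2u}=1/(\pi n)$. Hence $\mathbb E\mathbf 1_w\ge2/3$. Since $\|\Psi\|\ge1$, we obtain Eq. (14) and

$$
\delta_n\le\tfrac32\,\mathbb E\big[\mathbf 1_w(1-F)\|\Psi\|^2\big]. \tag{16}
$$

**Step 2: exact cancellation.** The measure $\mu$ is the harmonic measure of the strip $|\mathrm{Im}\,z|\le u$, seen from its center. Let $\mathcal G$ be holomorphic on the strip and $O(e^{c|\tau|})$ with $c<\pi/2u$. Integrating $\mathcal G(z)/\sinh(\pi z/2u)$ around the strip gives $\mathbb E\,\mathcal G(z)=\mathcal G(0)$.

Both $\xi(z)$ and $\xi(z)\otimes\xi(z)$ meet these conditions, and both vanish at $z=0$. Therefore

$$
\mathbb E\,\xi=0,\qquad \mathbb E\,\xi\otimes\xi=0 . \tag{17}
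$$

The choice $\mathcal G=\cosh cz$ gives $\mathbb E\cosh c\tau=1/\cos cu$. With Eq. (11), this yields

$$
\mathbb E\|\xi\|^2=\tfrac12\tan^2\theta=\beta,\qquad \mathbb E\|\xi\|^4=\frac{2\beta^2}{1-2\beta}\quad(r<1/2). \tag{18}
$$

In the rest of the proof, $B=\mathbb E|\xi\rangle\langle\xi|$ and $h_k=h_k(B)$.

We claim that $\|B\|<1$. By Eq. (17), $\mathbb E|v\rangle\langle v|=1\oplus B$. By Eq. (11), $\xi=\zeta Uv$, where $Ue_k=e_{k+1}$ and $|\zeta|<1$. The operator $B$ has finite trace, so it has a top unit eigenvector $e$, for which

$$
\|B\|=\mathbb E\,|\zeta|^2|\langle U^\dagger e|v\rangle|^2<\mathbb E|\langle U^\dagger e|v\rangle|^2\le\max(1,\|B\|).
$$

This proves the claim. Consequently $\Sigma=\sum_{k\ge1}k^2h_{k-1}$ is finite.

Independence gives $\mathbb E\|\Xi_S\|^2=k!\,h_k$ for $|S|=k$. We also have $h_{k+1}\le\beta h_k$, so $\Sigma\le(1+\beta)/(1-\beta)^3$ when $\beta<1$.

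**Step 3: photons outside the assigned mode.** The infidelity is at most the mean number of photons orthogonal to $f$. For an orthonormal basis $\{e\}$ of $e_0^\perp$, set $\hat A_e=\hat a(e)-\langle e|\bar\xi\rangle\,\hat a(e_0)$, where $\bar\xi=\bar v-e_0$.

On a one-photon state $y$, the quadratic form of $\sum_e\hat A_e^\dagger\hat A_e$ equals $\|y-\langle e_0|y\rangle\bar v\|^2$. This is at least the squared distance from $y$ to the line spanned by $f$. The same operator inequality holds after second quantization, so

$$
(1-F)\|\Psi\|^2\le\sum_e\|\hat A_e\Psi\|^2=\|X\|^2,\qquad X=\frac1{\sqrt{n!}}\sum_i(\xi_i-\bar\xi)\otimes\prod_{j\ne i}\hat a^\dagger(v_j)|0\rangle .
$$

Sort the second factor by its number $k$ of photons outside $e_0$, and use

$$
\sum_{i\notin S}(\xi_i-\bar\xi)=\frac kn\sum_{i\notin S}\xi_i-\frac{n-k}n\sum_{i\in S}\xi_i\qquad(|S|=k).
$$

This gives

$$
\|X\|^2=\sum_{k=1}^{n-1}\frac{(n-1-k)!}{n!}\Big\|\frac knY_k-\frac{n-k}nZ_k\Big\|^2, \tag{19}
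$$

$$
Y_k=\sum_{|S|=k+1}\sum_{i\in S}\xi_i\otimes\Xi_{S\setminus i},\qquad Z_k=\sum_{|S|=k}\sum_{i\in S}\mathcal L(\xi_i\otimes\xi_i)\,\Xi_{S\setminus i}.
$$

Here $\mathcal L$ is the linear map defined by $\mathcal L(x\otimes y)=x\otimes\hat a^\dagger(y)$. On $(k-1)$-photon states, $\|\mathcal L(\Omega)\|\le\sqrt k\,\|\Omega\|$.

**Step 4: averaging for $r<1/2$.** By Eq. (17), the term labeled $S$ in $Y_k$ or $Z_k$ has zero mean in each variable $z_i$ with $i\in S$. Terms with different labels are therefore orthogonal on average, as in Hoeffding's decomposition [11].

The term $S$ of $Y_k$ has squared norm $(k+1)\|\Xi_S\|^2$. For $Z_k$, we apply the triangle inequality to the sum over $i$. With $m=\mathbb E\|\xi\|^4$,

$$
\mathbb E\|Y_k\|^2=\binom n{k+1}(k+1)(k+1)!\,h_{k+1},\qquad \mathbb E\|Z_k\|^2\le\binom nk k^2\,k!\,m\,h_{k-1}.
$$

Insert these in Eq. (19) and use $h_{k+1}\le\beta^2h_{k-1}\le m\,h_{k-1}$:

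$$
\mathbb E\|X\|^2\le\sum_k\frac{k^2}{n^2}\big[(k+1)h_{k+1}+(n-k)\,m\,h_{k-1}\big]\le\frac{n+1}{n^2}\,m\,\Sigma . \tag{20}
$$

Together with Eqs. (16) and (18), this proves Eq. (15).

**Step 5: averaging for $r\ge1/2$.** The fourth moment now diverges, and we use the window. Define

$$
\Omega_0=\mathbb E\big[\xi\otimes\xi\,\mathbf 1_{|\tau|\le\tau_*}\big],\qquad \Omega_i=\xi_i\otimes\xi_i\,\mathbf 1_{|\tau_i|\le\tau_*}-\Omega_0 .
$$

On accepted records, $\xi_i\otimes\xi_i=\Omega_i+\Omega_0$. Accordingly $X=X'+X''$, where $X''$ collects the terms containing $\Omega_0$.

The $\Omega_i$ have zero mean, so Eq. (20) holds for $X'$ with $m=\max\{\beta^2,\mathbb E[\|\xi\|^4\mathbf 1_{|\tau|\le\tau_*}]\}$. By Eq. (11), this is $O(n^{2r-1})$ for $r>1/2$ and $O(\ln n)$ for $r=1/2$.

In $X''$, the vector $Z_k$ is replaced by $(n-k+1)\mathcal L(\Omega_0)\sum_{|S|=k-1}\Xi_S$. Hence

$$
\mathbb E\|X''\|^2\le\|\Omega_0\|^2\sum_k\frac{(n-k+1)(n-k)}{n^2}\,k\,h_{k-1}\le\Sigma\,\|\Omega_0\|^2 .
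$$

Finally, Eq. (17) gives $\|\Omega_0\|\le\mathbb E[\|\xi\|^2\mathbf 1_{|\tau|>\tau_*}]=O(n^{r-1})$. Substituting both estimates in Eq. (16) completes the proof. ∎

## V. Finite pump power and detection efficiency

### A. Exact conditional state

Let the detectors have efficiency $\eta$, and suppose that the slot contains the $n$ clicks and no others. We quantize in a long periodic box. In the $N$-pair sector, the source amplitude is $s^{\otimes N}$. Each idler photon is either counted at one of the clicks or left undetected. Tracing over the idler gives

$$
\hat\rho\propto\hat{\mathcal A}^\dagger\hat\rho_Q\hat{\mathcal A},\qquad \hat{\mathcal A}^\dagger=\prod_i\hat a^\dagger(\varphi_i),\qquad Q=s^2-\eta\sum_k\int_D|\varphi_{k,\tau}\rangle\langle\varphi_{k,\tau}|\,d\tau .
$$

The sum runs over the monitored outputs, and $\hat\rho_Q$ is the thermal state whose $N$-photon block is proportional to $Q^{\otimes N}$.

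Put $M=(1-Q)^{-1}$, so that $1\le M\le(1-s_0^2)^{-1}$. By Wick's theorem, the density of the record is

$$
\eta^np_0\,\mathrm{per}\langle\varphi_i|M|\varphi_j\rangle/n! . \tag{21}
$$

The no-click probability $p_0$ of a thermal field is at least $e^{-J|D|}$, where $J$ is the mean idler flux, which is finite below threshold. The permanent is monotone on positive matrices. The accepted probability is therefore at least $\eta^ne^{-J|D|}P_n$.

### B. Inefficient detectors

The click modes span a space of dimension at most $n$ that contains $f$. The thermal state leaves this space empty with probability at least $(1-s_0^2)^n$, and in that event the heralded state on this space is the ideal one. The permanent in Eq. (21) exceeds its ideal value by a factor of at most $(1-s_0^2)^{-n}$.

The mean fidelity is thus at least

$$
(1-s_0^2)^{2n}(1-\delta_n)
$$

for every $\eta$. It suffices that $ns_0^2\ll1$, which is also the requirement for a single-mode source with lossy heralding.

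### C. Ideal detectors at any pump power

For $\eta=1$, we also monitor the light rejected by the filter and require that it give no click, as in extended heralding [12]. This output has amplitude

$$
H_0=\mathrm{sgn}(\omega)\sqrt{1-H_+^2-H_-^2}.
$$

It is smooth, because the only real zero of the radicand is a double zero at $\omega=0$. Following Ref. [13], we add dark intervals, taking $D=[-L,L]$ with $L=\tau_*+u\sqrt n$. Then $Q$ is the integral of $\sum_k|\varphi_{k,\tau}\rangle\langle\varphi_{k,\tau}|$ over $|\tau|>L$.

Let $g$ be a normalized accepted click mode. The overlap $\langle\varphi_{k,\tau}|g\rangle$ is the Fourier transform of a Schwartz function, so $\langle g|Q|g\rangle$ decays faster than any power of $n$. The same is true of

$$
\|M^{1/2}g-g\|^2\le\langle g|Q|g\rangle/(1-s_0^2).
$$

It is also true with $g$ replaced by $f$, which is a combination of these modes with total weight $O(n^{r/2})$.

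The Husimi function of $\hat\rho$ is $\prod_i|\langle\varphi_i|\alpha\rangle|^2$ times a Gaussian of covariance $M$. The substitution $\alpha=M^{1/2}\alpha'$ turns it into the Husimi function of the pure state $\Psi_M\propto\prod_i\hat a^\dagger(M^{1/2}\varphi_i)|0\rangle$.

The reduced state in mode $f$ is therefore that of $\Psi_M$ in the mode $f'\propto M^{1/2}f$, sent through a quantum-limited amplifier of gain $\langle f|M|f\rangle$. Such an amplifier leaves $|n\rangle$ unchanged with probability $\langle f|M|f\rangle^{-(n+1)}$. For normalized $\Psi_M$ we obtain

$$
F\ge\langle f|M|f\rangle^{-(n+1)}\,|\langle n_{f'}|\Psi_M\rangle|^2 .
$$

On states $\Phi$ with fewer than $n$ photons, $\|x\|\|\Phi\|\le\|\hat a^\dagger(x)\Phi\|\le\sqrt n\,\|x\|\|\Phi\|$. Changing each of $n$ unit modes by at most $\varepsilon$ thus changes their product state by a relative amount of at most

$$
(1+\sqrt n\,\varepsilon)^n-1 . \tag{22}
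$$

Apply this to $\Psi_M$ and to $|n_{f'}\rangle$. The mean infidelity then exceeds $\delta_n$ by less than any inverse power of $n$.

The theorem consequently holds for every $s_0<1$, with an accepted probability of at least $\lambda^ne^{-O(\sqrt n)}$. Near threshold and for $r$ near one, $\lambda$ is arbitrarily close to one. The exponential decay constant of the heralding rate can thus be made as small as desired while the fidelity tends to one.

## VI. Conclusion

The fourth-order delay penalty holds for any number of clicks when only their times are recorded. It is not, however, intrinsic to continuous-wave sources. One bit of spectral information per photon gives a sixth-order law for $n\ge3$ and a better rate scaling for $n\ge6$. At large $n$, it gives a vanishing infidelity with a rate exponent arbitrarily close to the optimum.

These results have a definite scope.

- The two-photon formula of Refs. [3,4] is unchanged, since the cancellation needs at least three clicks.
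- The rate bounds (3) and Proposition 2 are derived to leading order in the pump.
- The rate advantages are asymptotic in $\delta$ or $n$. The constants are not optimized, and those of the theorem grow as $r\to1$.
- Signal loss, dark counts, jitter and dead time are not included. The filter times $u$ and $T$ can be lengthened at fixed $r$ without changing $\lambda$, which relaxes the last two constraints.
- The filter (10) is an ideal zero-phase response, which a causal device reproduces approximately after a common delay. By Eq. (22), errors well below $n^{-3/2}$ in the normalized click modes are harmless.

The three-click record of Sec. IV B offers the simplest experimental test.
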